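\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Question*}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\ff}{\mathbf f}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\ord}{ord}
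\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Modular differential equations with integral solutions]{Modular Ordinary Differential Equations on $\mathrm{SL}(2,\mathbb Z)$ with Integral Solutions and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions with integer Fourier coefficients of modular ordinary differential equations whose local exponents at the cusp are large. We give a criterion, valid in every order, which produces prime divisors of the leading coefficient of such a solution from a stable parabolic Higgs bundle. It has two applications. First, in every depth $r\ge1$ the denominators of the normalized extremal quasimodular forms grow at least exponentially with the weight. This proves Pellarin's conjecture that only finitely many of them are integral when $r>4$. Second, for irreducible equations of order at most $5$ coming from modular functions or quasimodular forms, the exponent differences are at most $C(1+\ell+\log|a_0|)$, where $\ell$ is the Wronskian index and $a_0$ the leading coefficient, unless the monodromy is induced from $\Gamma_0(2)$ or $\Gamma_0(3)$. This bounds the central charge in the Mathur--Mukhi--Sen problem for up to five characters and every Wronskian index.
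\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma=\SL(2,\Z)$, $q=e^{2\pi iz}$ and $D_q=q\frac{d}{dq}$. Let $\partial$ be the Serre derivative, which acts in weight $w$ as $D_q-\frac w{12}E_2$. A \emph{modular ordinary differential equation} (MODE) of order $n$ and weight $w$ is an equation
\begin{equation}\label{eq-mode}
\partial^ny+Q_1(z)\partial^{n-1}y+\dots+Q_n(z)y=0,\qquad z\in\HH,
\end{equation}
in which $Q_j$ is a meromorphic modular form of weight $2j$ on $\Gamma$. We assume that the solutions are holomorphic on $\HH$ and that $\infty$ is a regular singular point, with local exponents $\kappa_1,\dots,\kappa_n$. A fundamental system of solutions then transforms in weight $w$ under a representation $\rho$ of $\Gamma$. The singular points in $\HH$ are apparent and are the zeros of the Wronskian. Six times the number of these zeros modulo $\Gamma$, counted as in the valence formula, is the \emph{Wronskian index} $\ell$. Thus
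\begin{equation}\label{eq-valence}
\frac\ell6=\frac{n(w+n-1)}{12}-\sum_{j=1}^n\kappa_j .
\end{equation}

Chen, Lin and Yang \cite{CLY} showed that for $n=3$, under natural conditions on the exponents, a MODE comes either from a quasimodular form of depth $2$ or from modular forms. We consider the following two sources of MODEs of arbitrary order.
\begin{itemize}
\item[(Q)] $f$ is a quasimodular form on $\Gamma$ of weight $k$ and depth $r\ge1$. It solves a MODE with $n=r+1$, $w=k-r$ and $\rho=\Sym^r\C^2$; see \cite{CLY,Pel}.
\item[(M)] $f$ is a modular function on a congruence subgroup, holomorphic on $\HH$, whose $\Gamma$-translates span an irreducible representation of dimension $n$. It solves a MODE of order $n$ with $w=0$.
\end{itemize}
In both cases we suppose that
\begin{equation}\label{eq-f}
f=q^{\kappa_1}\big(a_0+a_1q+a_2q^2+\cdots\big),\qquad a_m\in\Z,\quad a_0\ne0 .
\end{equation}
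By the theorem of Calegari, Dimitrov and Tang \cite{CDT}, class (M) includes the components of every irreducible vector-valued modular function with rational exponents and integral Fourier expansions.

Rational Fourier coefficients in either class have bounded denominators, so \eqref{eq-f} can be arranged by scaling. The real restriction is $a_0=1$. In conformal field theory it expresses the uniqueness of the vacuum, and it underlies the classification program of Mathur, Mukhi and Sen \cite{MMS}. This leads to the following problem.

\begin{Question*}
How large can the local exponents at $\infty$ be if the leading coefficient $a_0$ and the number of apparent singularities are small?
\end{Question*}

Our first result concerns class (Q) in every order. A nonzero quasimodular form of weight $k$ and depth at most $r$ vanishes at $\infty$ to order at most $(r+1)k/12$, and this bound is attained up to $O_r(1)$ \cite{Pel}. We show that a form which comes close to the bound has a highly divisible leading coefficient.

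\begin{Theorem}\label{thm-1}
For every $r\ge1$ there are constants $\eta>0$, $0<A<B$ and $k_0$ with the following property. Let $f$ be a quasimodular form on $\Gamma$ of weight $k\ge k_0$ and depth at most $r$, of the form \eqref{eq-f}. If
\[
\kappa_1\ge(1-\eta)\frac{(r+1)k}{12},
\]
then every prime in $[Ak,Bk]$ divides $a_0$.
\end{Theorem}

Let $d(k,r)=(r+1)k/12+O_r(1)$ be the dimension of the space of quasimodular forms of even weight $k$ and depth at most $r$. Kaneko and Koike \cite{KK} call a form of weight $k$ and depth $r$ \emph{extremal} if it vanishes to order $d(k,r)-1$, and \emph{normalized} if its leading coefficient is $1$. For $r\le4$, Kaminaka and Kato \cite{KaKa} proved that only finitely many normalized extremal forms are integral, and Nakaya \cite{Nak} completed their list. These proofs use the explicit MODEs known in those depths. For $r>4$, Pellarin \cite{Pel} conjectured that the normalized form of maximal vanishing order is integral for only finitely many weights. Here the MODE has apparent singularities and accessory parameters which are not known explicitly. Theorem~\ref{thm-1} and the prime number theorem prove the conjecture in a quantitative form.

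\begin{Corollary}\label{cor-1}
For every $r\ge1$ there is $c_r>0$ such that, for all large $k$, every normalized quasimodular form in $\Q[[q]]$ of weight $k$, depth at most $r$ and vanishing order at least $d(k,r)-1$ has common denominator at least $e^{c_rk}$. In particular, in each depth $r\ge1$ only finitely many weights admit an integral normalized extremal form.
\end{Corollary}

Our second result answers the Question for $n\le5$, for all exponents and any number of apparent singularities.

\begin{Theorem}\label{thm-2}
There is an absolute constant $C$ with the following property. Let $f$ be of class \textup{(Q)} or \textup{(M)} with $n\le5$, and of the form \eqref{eq-f}. Then
\begin{equation}\label{eq-main}
\max_{i,j}|\kappa_i-\kappa_j|\le C\big(1+\ell+\log|a_0|\big),
\end{equation}
unless $f$ is of class \textup{(M)} and $\rho$ is induced from a character of $\Gamma_0(2)$ or $\Gamma_0(3)$.
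\end{Theorem}

Both exceptions occur. For $m$ prime to $6$, the Dedekind eta quotients $(\eta(2z)/\eta(z))^m$ and $(\eta(3z)/\eta(z))^m$ are of class (M), with $n=3$ and $n=4$ respectively, and they have $a_0=1$ and $\ell=0$.

In conformal field theory one writes $\kappa_1=-c/24$ and $\kappa_j=h_j-c/24$, where $c$ is the central charge and the $h_j$ are the conformal weights.

\begin{Corollary}\label{cor-2}
Let $f$ be of class \textup{(M)} with $n\le5$ and $a_0=1$, and suppose that $\rho$ is not induced from a character of $\Gamma_0(2)$ or $\Gamma_0(3)$. Then $|c|$ and all $|h_j|$ are at most $C'(1+\ell)$, where $C'$ is absolute. Only finitely many such $f$ have $\ell=0$.
\end{Corollary}

For $\ell=0$ and nonnegative coefficients, the case $n=2$ goes back to \cite{MMS}. Franc and Mason \cite{FM} treated $n=3$, $\ell=0$ in the setting of vertex operator algebras. Kaidi, Lin and Parra-Martinez \cite{KLP} carried out a computer search for $\ell=0$ and $n\le5$, and the range of $c$ for $n=2$ and larger $\ell$ is studied in \cite{DGMS}. Corollary~\ref{cor-2} holds for every $\ell$ and does not use positivity.

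Both theorems follow from one divisibility criterion, Theorem~\ref{thm-crit}. Take a prime $p$ of about the size of the exponents. By Frobenius pull-back, the reduction of the MODE modulo $p$ is controlled by a parabolic Higgs bundle in characteristic zero which depends only on $\rho$, on a residue class of $p$, and on approximate values of the ratios $\kappa_j/p$. The positions of the apparent singularities play no role. We then show that some value of these ratios forces $p\mid a_0$.

\begin{Remark}
Several ingredients are taken from earlier work. The flags of Section~\ref{sec-2} are a parabolic version of those of Simpson \cite{Sim10}. Steps~2 and~3 in Section~\ref{sec-3} spell out Faltings' construction \cite{Fal} and the inverse Cartier transform of Ogus and Vologodsky \cite{OV}, in the form given by Lan, Sheng and Zuo \cite{LSZ}. The criterion plays the role that Christol's \cite{Chr} plays for hypergeometric series. The passage from unitarity to finite monodromy in Section~\ref{sec-5} follows Beukers and Heckman \cite{BH}.

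We do not compute the constants. The restriction $n\le5$ in Theorem~\ref{thm-2} comes from a rigidity property that fails for $n\ge6$. The existence and positivity conjectures of \cite{KK} are neither used nor settled here.
\end{Remark}

Section~\ref{sec-2} attaches filtered bundles to a MODE, and Section~\ref{sec-3} proves the criterion. Theorem~\ref{thm-1} is proved in Section~\ref{sec-4}. Theorem~\ref{thm-2} and Corollary~\ref{cor-2} are proved in Section~\ref{sec-5}. Appendix~\ref{sec-A} states the known results that we need on Frobenius structures and harmonic bundles.

\section{Filtered bundles associated to a MODE}\label{sec-2}

This section sets up the geometric language. Put $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $R=ST$. Fix $N\ge3$, such that $\Gamma(N)\subset\ker\rho$ in case (M). Let $G=\SL(2,\Z/N\Z)$, $M=|G|$ and $\mu=M/2$. Let $X$ be the modular curve of $\Gamma(N)$ and $X^\circ$ the complement of its $\mu/N$ cusps. The Hodge bundle $\omega$ has degree $\mu/12$, and $\omega^2$ is the bundle of logarithmic differentials. At $\infty$ we trivialize $\omega$ by the differential $\omega_\can$ of the Tate curve, and we normalize $\ord$ by $\ord q=1$.

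\subsection{The flat bundle}
We define a $G$-equivariant bundle $V$ of rank $n$ on $X$ with a connection $\nabla$, together with formal coordinates $\lambda_1,\dots,\lambda_n$ on $V$ at $\infty$.

In case (M), realize $\rho$ by matrices over $\Q(\zeta_M)$ with $\rho(T)=\operatorname{diag}(e^{2\pi i\alpha_j})$. Let $V=\rho\otimes\cO_X$ and $\nabla=d$, and let $\lambda_j$ be the $j$-th coordinate. For $u$ prime to $M$, let $\rho^{(u)}$ and $V^{(u)}$ be obtained by applying $\zeta_M\mapsto\zeta_M^u$ to the matrices.

In case (Q), let $V=\Sym^r\mathcal H$, where $\mathcal H$ is the first de Rham cohomology of the universal elliptic curve with its Gauss--Manin connection. At $\infty$, the bundle $\mathcal H$ has the basis $\omega_\can$, $\eta_\can=\nabla_{D_q}\omega_\can$, and $\eta_\can$ is horizontal \cite[Appendix~1]{Katz}. Let $\lambda_j$ be the coefficient of $\omega_\can^{n-j}\eta_\can^{j-1}$. Put $\alpha_j=0$ and $V^{(u)}=V$. A quasimodular form $f=\sum_{j\le r}f_jE_2^j$ of weight $k$ equals $\lambda_1(\ff)$, where
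\begin{equation}\label{eq-ff}
\ff=\sum_{j=0}^rf_j\,(E_2\omega_\can+12\eta_\can)^j\omega_\can^{r-j}
\end{equation}
is an invariant section of $V\otimes\omega^{k-r}$ on $X$.

In both cases $\det V$ has degree $0$, and
\begin{equation}\label{eq-nabla}
\lambda_j(\nabla_{D_q}x)=D_q\lambda_j(x)+c_j\lambda_{j-1}(x)
\end{equation}
with constants $c_j$. Here $c_1=0$, and all $c_j$ vanish in case (M). If $x$ is $T$-invariant, then the exponents in $\lambda_j(x)$ lie in $\alpha_j+\Z$.

From now on, \emph{all subbundles are $G$-invariant}. Since $\rho$ is irreducible, $V$ has no proper nonzero $\nabla$-stable subbundle. Moreover, $\lambda_1$ does not vanish on any nonzero subbundle, because it is a flat functional over $\HH$ whose $\Gamma$-translates span the dual of $\rho$.

\subsection{Filtered bundles}
We work over an algebraically closed field of characteristic $0$ or $p\nmid M$. A \emph{filtered bundle} is a $G$-equivariant vector bundle $U$ on $X^\circ$, on which $-I$ acts by a scalar, with a valuation on its rational sections of the form
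\begin{equation}\label{eq-val}
v\Big(\sum_ag_au_a\Big)=\min_a\,(\ord g_a+t_a).
\end{equation}
Here $(u_a)$ is a basis of $T$-invariant rational sections and $t_a\in\R$. The classes of the $t_a$ in $\R/\Z$ are the \emph{parabolic weights} of $U$. The valuation extends to formal sections at $\infty$, and $G$ transports it to a valuation $v_c$ at each cusp $c$. Subbundles, quotients, duals and exterior powers are again filtered, and $(u_a)$ can be chosen compatibly with any chain of subbundles. Define
\[
\deg U=\frac1\mu\Big(\sum_{P\in X^\circ}\ord_Px+N\sum_cv_c(x)\Big),
\]
where $x$ is any nonzero rational section of $\det U$. This is the usual parabolic degree divided by $\mu$, so $\deg\omega=1/12$.

The degree is additive in exact sequences. If a morphism $U\to U'$ is generically bijective and does not decrease valuations, then $\deg U\le\deg U'$. The degrees of the subbundles of $U$ are bounded above and lie in the discrete set
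\begin{equation}\label{eq-discrete}
\bigcup_{J}\Big(\tfrac1\mu\Z+\sum_{a\in J}t_a\Big).
\end{equation}
We call an equivariant connection on $U$ \emph{filtered} if $v(\nabla_{D_q}x)\ge v(x)$ for all $x$.

\begin{Lemma}\label{lem-wr}
Let $U$ have a filtered connection, and let $x\ne0$ be an invariant section of $U\otimes\omega^w$ on $X^\circ$. Let $W$ be the smallest $\nabla$-stable subbundle such that $x$ is a section of $W\otimes\omega^w$, and let $m$ be its rank. Then
\[
\deg W\ge m\Big(v(x)-\frac{w+m-1}{12}\Big).
\]
\end{Lemma}

\begin{proof}
The Wronskian $x\wedge\nabla x\wedge\dots\wedge\nabla^{m-1}x$ is a well-defined nonzero section of $\det W\otimes\omega^{m(w+m-1)}$. It is regular on $X^\circ$ and has valuation at least $mv(x)$ at every cusp.
\end{proof}

\subsection{Flags and their Higgs bundles}
Let $\cB$ be the set of $\beta\in\R^n$ with $\sum\beta_j=0$. In case (Q) we also require $\beta_1\ge\dots\ge\beta_n$. For $\beta\in\cB$, let $V_\beta$ be the bundle $V|_{X^\circ}$ over $\overline\Q$ with the valuation
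\[
v(x)=\min_j\,\big(\ord\lambda_j(x)-\beta_j\big).
\]
It has degree $0$ and parabolic weights $\alpha_j-\beta_j$. Its connection is filtered by \eqref{eq-nabla}.

A \emph{flag} is a chain of subbundles
\[
0=F_{-1}\subsetneq F_0\subsetneq\dots\subsetneq F_m=V,\qquad \nabla F_i\subset F_{i+1}\otimes\Omega^1\quad(i<m).
\]
It gives a filtered Higgs bundle $E=\bigoplus E_i$, where $E_i=F_i/F_{i-1}$ and $\theta\colon E_i\to E_{i+1}\otimes\Omega^1$ is induced by $\nabla$. The bundle $E$ is \emph{semistable} if every $\theta$-stable subbundle $U$ has $\deg U\le0$, and \emph{stable} if the inequality is strict for $U\ne0,E$. It suffices to test graded subbundles. Indeed, the graded bundle $\gr U$ for the filtration $\bigoplus_{j\ge i}E_j$ is $\theta$-stable and has degree at least $\deg U$.

The \emph{energy} of a flag is $\sum_i\deg F_i$. The energies form a discrete set that is bounded above, so some flag has maximal energy. We call such a flag \emph{maximal}.

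\begin{Lemma}\label{lem-max}
The Higgs bundle of a maximal flag is semistable.
\end{Lemma}

\begin{proof}
Let $U=\bigoplus U_i$ be graded and $\theta$-stable. Let $F'_{i-1}$ be the preimage of $U_i$ in $F_i$, and put $F'_m=V$. Then $\nabla F'_{i-1}\subset F'_i\otimes\Omega^1$. A repeated term of this chain is $\nabla$-stable, hence equal to $0$ or $V$. After deleting repetitions we obtain a flag whose energy is that of $(F_i)$ plus $\deg U$. Hence $\deg U\le0$.
\end{proof}

\begin{Definition}
The filtered bundle $V_\beta$ is \emph{obstructed} if it has a flag such that $E$ is stable and $\alpha_1-\beta_1$ is not a parabolic weight of $E_0$.
\end{Definition}

\section{Prime divisors of the leading coefficient}\label{sec-3}

We now prove the criterion on which both main theorems depend. It holds in every order $n$.

\begin{Theorem}\label{thm-crit}
Suppose that $V_\beta$ is obstructed. Then there are $\varepsilon>0$ and $p_0$ such that the following holds for every prime $p\ge p_0$. Let $\ff$ be an invariant section of $V^{(p)}\otimes\omega^w$ on $X^\circ$, defined over $\Q(\zeta_M)$, such that $f=\lambda_1(\ff)$ has the form \eqref{eq-f}. If
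\begin{equation}\label{eq-hyp}
\ord\lambda_j(\ff)-\frac w{12}\ge p(\beta_j-\varepsilon)\quad(1\le j\le n),\qquad
\kappa_1-\frac w{12}\le p(\beta_1+\varepsilon),
\end{equation}
then $p$ divides $a_0$.
\end{Theorem}

\begin{proof}
Fix a flag as in the definition, and a basis $(u_a)$ as in \eqref{eq-val} compatible with it. Let $i(a)$ be the least $i$ with $u_a\in F_i$. By the definition of $v$, the matrix
\begin{equation}\label{eq-matrix}
\big(q^{-\beta_j-t_a}\lambda_j(u_a)\big)_{j,a}
\end{equation}
and its inverse have entries of nonnegative order. If $i(a)=0$, then $t_a\not\equiv\alpha_1-\beta_1\pmod1$. Hence there is $\delta>0$ such that
\begin{equation}\label{eq-gap}
\ord\lambda_1(u_a)\ge\beta_1+t_a+\delta\qquad\text{whenever } i(a)=0 .
\end{equation}

\textbf{Step 1.} We reduce these data modulo $p$.

They are defined over a number field $K\supset\Q(\zeta_M)$. Let $p$ be large, and let $\cO$ be the completion of the ring of integers of $K$ at a prime above $p$. Then $\cO$ is unramified, and $X$, $V$, $\nabla$ and the flag have good reduction. The series $\lambda_j(u_a)$ lie in $\cO((q^{1/N}))$, and their determinant has unit leading coefficient. Since $\lambda_1$ is nonzero on $F_0$, we also have
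\begin{equation}\label{eq-nonzero}
\lambda_1(u_a)\not\equiv0\pmod p\qquad\text{for some $a$ with } i(a)=0.
\end{equation}

The reduction $\overline E$ of $E$ is stable for large $p$. To see this, extend $E$ over the cusps using $(u_a)$. The $\theta$-stable invariant subsheaves of rank between $1$ and $n-1$ and of nonnegative filtered degree form a closed subset of finitely many relative Quot schemes. This subset is proper over the base and has empty generic fibre, so it lies over finitely many primes. The set \eqref{eq-discrete} does not depend on $p$. Hence, after decreasing $\delta$ independently of $p$,
\begin{equation}\label{eq-margin}
\deg U\le-\delta\qquad\text{for every $\theta$-stable subbundle } U\ne0,\overline E .
\end{equation}
Put $\varepsilon=\delta/(3n)$.

\textbf{Step 2.} We construct a lattice $\cV$ in $V^{(p)}[1/p]$ on the $p$-adic completion of $X^\circ$.

Let $\Lambda=\sum_ip^iF_i$. Then $p^{n-1}V\subset\Lambda\subset V$, the operator $p\nabla$ preserves $\Lambda$, and
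\[
(\Lambda/p\Lambda,\;p\nabla)=(\overline E,\theta).
\]
For a local lift $\phi$ of Frobenius, let $\cV$ be the span of $\Phi_\phi(\Lambda)$, where $\Phi_\phi$ is the map of Appendix~\ref{sec-A1}. Let $\phi'$ be another lift, let $y$ be a local coordinate, and put $h=(\phi'(y)-\phi(y))/p$. By (F2),
\begin{equation}\label{eq-taylor}
\Phi_{\phi'}(x)=\sum_{j\ge0}\frac{h^j}{j!}\,\Phi_\phi\big((p\nabla_y)^jx\big).
\end{equation}
Let $x\in\Lambda$. The terms with $j<p$ lie in $\cV$. The others lie in $p\cV$, because $p^n$ divides $p^j/j!$ for $j\ge p$. So $\cV$ does not depend on the lift. It is therefore globally defined and $G$-stable, and it is $\nabla$-stable by (F1).

Let $\overline\cV=\cV/p\cV$. Each lift identifies $\overline\cV$ locally with $\Fr^*\overline E$, where $\Fr$ is the absolute Frobenius. By \eqref{eq-taylor}, two identifications differ by $\exp(h\Theta)$, where $\Theta$ is the pull-back of $\theta(d/dy)$. Hence the subbundles $\bigoplus_{j\ge i}\Fr^*\overline E_j$ glue to a filtration of $\overline\cV$ whose graded pieces are $\Fr^*\overline E_i$.

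Now let $\phi$ be the canonical lift of (F3), and put $\tilde u_a=p^{i(a)}\Phi_\phi(u_a)$. These sections are $T$-invariant, they form a basis of $\cV$ on a dense open set, and
\begin{equation}\label{eq-tilde}
\lambda_j(\tilde u_a)=b_j\,p^{i(a)}\phi\big(\lambda_j(u_a)\big),\qquad b_1=1,\quad b_j\in p^{\Z}.
\end{equation}
Make $\overline\cV$ a filtered bundle using the basis $(\tilde u_a)$ and the numbers $pt_a$. The connection matrix of $\nabla_{D_q}$ in this basis is obtained by applying $\phi$ to the matrix of $p\nabla_{D_q}$ in the basis $(p^{i(a)}u_a)$. Since $\phi$ multiplies orders by $p$, the connection on $\overline\cV$ is filtered.

\textbf{Step 3.} We claim that every $\nabla$-stable subbundle $W\ne0,\overline\cV$ satisfies
\begin{equation}\label{eq-W}
\deg W\le-p\delta .
\end{equation}

Work at the generic point with the canonical lift, and write $\phi(y)=y^p+pg$. Let $\partial_y$ denote the canonical connection on $\Fr^*\overline E$ along $d/dy$. By (F1),
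\[
\nabla_y=\partial_y+\xi\Theta,\qquad \xi=y^{p-1}+\frac{dg}{dy}.
\]
The operator $\Theta$ commutes with $\partial_y$, and $\Theta^p=\partial_y^p=0$. Jacobson's formula gives
\[
\nabla_y^p=\frac{d^{p-1}\xi}{dy^{p-1}}\,\Theta=-\Theta .
\]
Thus $W$ is stable under $\Theta$, and then also under $\partial_y$. By Cartier descent, $W$ is generically $\Fr^*U$ for a $\theta$-stable subbundle $U\ne0,\overline E$. Write $\gr U=\bigoplus U_i$. The graded pieces of $W$ map to the bundles $\Fr^*U_i$ by generically bijective morphisms that do not decrease valuations. Therefore $\deg W\le p\deg\gr U$, and \eqref{eq-W} follows from \eqref{eq-margin}.

\textbf{Step 4.} We reduce $\ff$ modulo $p$.

Choose $b\in\Z$ such that $p^b\ff$ is a section of $\cV\otimes\omega^w$ with nonzero reduction $x$. Expand $p^b\ff=\sum g_a\tilde u_a$ at $\infty$. The $g_a$ are $p$-integral. They lie in $\cO((q^{1/N}))$, because the matrix \eqref{eq-tilde} is invertible over $\cO((q^{1/N}))[1/p]$. By \eqref{eq-matrix}, \eqref{eq-tilde} and \eqref{eq-hyp},
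\begin{equation}\label{eq-ga}
\ord g_a+pt_a\ge\min_j\big(\ord\lambda_j(\ff)-p\beta_j\big)\ge\frac w{12}-p\varepsilon .
\end{equation}
In particular $v(x)\ge w/12-p\varepsilon$.

Consider the identity
\[
p^bf=\sum_ap^{i(a)}g_a\,\phi\big(\lambda_1(u_a)\big).
\]
The terms with $i(a)>0$ are divisible by $p$. By \eqref{eq-gap} and \eqref{eq-ga}, the terms with $i(a)=0$ have order at least $w/12+p(\beta_1+\delta-\varepsilon)$, which exceeds $\kappa_1$ by \eqref{eq-hyp}. Comparing coefficients of $q^{\kappa_1}$ gives $p^ba_0\in p\cO$.

Suppose that $p\nmid a_0$. Then $b\ge1$. Since all coefficients of $f$ are integers, $\lambda_1(x)=0$. By \eqref{eq-nabla}, $\lambda_1$ then vanishes on the $\nabla$-stable subbundle $W$ generated by $x$. It does not vanish on $\overline\cV$, by \eqref{eq-nonzero} and \eqref{eq-tilde}. So $W\ne\overline\cV$, and \eqref{eq-W} and Lemma~\ref{lem-wr} give
\[
-p\delta\ \ge\ \deg W\ \ge\ -n\Big(p\varepsilon+\frac n{12}\Big)=-\frac{p\delta}3-\frac{n^2}{12}.
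\]
This is false for large $p$. Hence $p\mid a_0$.
\end{proof}

\section{Extremal quasimodular forms of arbitrary depth}\label{sec-4}

In this section we prove Theorem~\ref{thm-1}. We are in case (Q), with $n=r+1\ge2$ arbitrary. For $s\ge0$ put
\[
\beta(s)=\Big(s-\frac sn,\,-\frac sn,\dots,-\frac sn\Big)\in\cB,
\]
and let $\deg_s$ be the degree in $V_{\beta(s)}$. The parabolic weights of $V_{\beta(s)}$ are $s/n-s$, once, and $s/n$, with multiplicity $n-1$. Let $U$ be a subbundle of rank $m$. Separating the Pl\"ucker coordinates of $U$ that involve $\lambda_1$ from the others, we find
\begin{equation}\label{eq-degs}
\deg_sU=\min(A_U-s,\,B_U)+\frac{ms}n,
\end{equation}
with $A_U,B_U\in\Q\cup\{\infty\}$ independent of $s$. If a quasimodular form $f$ of depth at most $r$ vanishes to order at least $s$, then the section \eqref{eq-ff} satisfies
\begin{equation}\label{eq-vf}
v(\ff)\ge s/n\qquad\text{in } V_{\beta(s)} .
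\end{equation}
Let $\cE(s)\ge0$ be the maximal energy of a flag in $V_{\beta(s)}$.

\begin{Lemma}\label{lem-pos}
There are arbitrarily large $s$ with $\cE(s)>0$.
\end{Lemma}

\begin{proof}
For even $k\ge0$, the number $d(k,0)-k/12$ has period $12$. Its values at $k=0,2,\dots,10$ are $1,-\frac16,\frac23,\frac12,\frac13,\frac16$, with mean $\frac5{12}$. Hence, for $k\ge2r$,
\[
d(k,r)-\frac{n(k-r)}{12}=\sum_{j=0}^r\Big(d(k-2j,0)-\frac{k-2j}{12}\Big)
\]
is periodic with mean $5n/12$. If $n\ge3$, it therefore exceeds $1$ for infinitely many $k$. If $n=2$, it equals $7/6$ when $12\mid k$.

Take such a $k$ and put $s=d(k,r)-1$. Some nonzero $f$ of weight $k$ and depth at most $r$ vanishes to order at least $s$. By \eqref{eq-vf}, the line subbundle spanned by $\ff$ has degree at least $s/n-(k-r)/12>0$. So the trivial flag $F_0=V$ does not give a semistable Higgs bundle. It has energy $0$ and is not maximal by Lemma~\ref{lem-max}. Hence $\cE(s)>0$.
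\end{proof}

\begin{Proposition}\label{prop-ext}
There is $s>0$ such that $V_{\beta(s)}$ is obstructed.
\end{Proposition}

\begin{proof}
Let $s>0$ be irrational, and let $(F_i)$ be a maximal flag with Higgs bundle $E$. A subbundle of $E$ of rank $m$, with $0<m<n$, has degree in $\Q+ms/n$ or in $\Q+ms/n-s$. This degree is not zero. So $E$ is stable by Lemma~\ref{lem-max}.

Suppose that the proposition is false. Then $s/n-s$ is a parabolic weight of $F_0$, and hence of every $F_i$. If $F_i$ has rank $m_i$, it follows that $\deg_sF_i\in\Q+m_is/n-s$. Thus the minimum in \eqref{eq-degs} is attained only by its first term, and
\[
\frac d{ds}\deg_sF_i=\frac{m_i}n-1\le-\frac1n\qquad\text{if } F_i\ne V .
\]
If $\cE(s)>0$, the flag is not trivial, so its energy has derivative at most $-1/n$ at $s$.

By \eqref{eq-degs}, $\cE$ is a maximum of $n$-Lipschitz functions, so it is Lipschitz. Where $\cE$ is differentiable at an irrational point, its derivative is that of the energy of a maximal flag, because this energy touches $\cE$ from below. Hence $\cE'\le-1/n$ almost everywhere on the open set $\{\cE>0\}$. Since $\cE\ge0$, we get $\cE(s)=0$ for all $s\ge n\cE(0)$. This contradicts Lemma~\ref{lem-pos}.
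\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Take $s$ from Proposition~\ref{prop-ext} and $\varepsilon<s$ from Theorem~\ref{thm-crit}. Put
\[
\eta=\frac{\varepsilon}{4(s+\varepsilon)},\qquad A=\frac n{12(s+\varepsilon/4)},\qquad B=\frac n{12(s-\varepsilon/4)} .
\]
Let $f$ be as in the theorem and put $w=k-r$. The section $\ff$ is defined over $\Q(\zeta_M)$, since $f$ has rational coefficients. Apply Lemma~\ref{lem-wr} to $\ff$ in $V_{\beta(\kappa_1)}$. There $W=V$, and \eqref{eq-vf} gives $\kappa_1\le nk/12$.

Let $p\in[Ak,Bk]$ be prime, so that $|nk/(12p)-s|\le\varepsilon/4$. For large $k$ we have $p\ge p_0$ and
\[
\Big|\frac{\kappa_1}p-s\Big|\le\frac\varepsilon2,\qquad \Big|\frac w{12p}-\frac sn\Big|\le\frac\varepsilon4 .
\]
Since $\ord\lambda_j(\ff)\ge0$ for all $j$, condition \eqref{eq-hyp} holds for $\beta=\beta(s)$. Theorem~\ref{thm-crit} gives $p\mid a_0$.
\end{proof}

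\begin{Example}
Let $r=1$ and $5/6<s<1$. The form $D_qE_4=240q+\cdots$ spans a line bundle $F_0$ of degree $s/2-5/12>0$ and parabolic weight $s/2$. So $V_{\beta(s)}$ is obstructed. Thus the denominator of a normalized extremal form of depth $1$ and large order $\kappa_1$ is divisible by every prime $p$ such that $p/\kappa_1$ lies in a fixed compact subset of $(1,6/5)$.
\end{Example}

\section{MODEs of order at most 5}\label{sec-5}

This section contains the proofs of Theorem~\ref{thm-2} and Corollary~\ref{cor-2}. Throughout, $2\le n\le5$. We need an obstructed bundle on every ray in $\cB$, and we find it using rigidity. The first lemma is known \cite{TW}, and we include a short proof.

\begin{Lemma}\label{lem-rigid}
Let $\pi$ be an irreducible representation of $\Gamma$ of dimension $n\le5$. Then $\pi(T)$ has a cyclic vector. Let $\pi'$ be a representation such that $\pi'(S)$ is conjugate to $\pi(S)$, $\pi'(R)$ is conjugate to $\pi(R)$, and $\pi'(T)$ has the same characteristic polynomial as $\pi(T)$. Then $\pi'\cong\pi$.
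\end{Lemma}

\begin{proof}
Let $L=\operatorname{Hom}(\pi,\pi')$. Scott's inequality \cite{Scott} states that
\[
\dim L^\Gamma+\dim(L^*)^\Gamma\ge\dim L^S+\dim L^R+\dim L^T-n^2 .
\]
The matrices $\pi(S)$ and $\pi(R)$ are diagonalizable, with at most $2$ and $3$ distinct eigenvalues respectively. So for $n\le5$,
\[
\dim L^S+\dim L^R-n^2\ge\lceil n^2/2\rceil+\lceil n^2/3\rceil-n^2=2-n .
\]
Taking $\pi'=\pi$ gives $\dim L^T\le n$. Hence $\pi(T)$ has a cyclic vector, and equality holds throughout. For general $\pi'$, the Cayley--Hamilton theorem now gives $\dim L^T=n$. So there is a nonzero homomorphism $\pi\to\pi'$ or $\pi'\to\pi$, and it is an isomorphism.
\end{proof}

For $t\in(\R/\Z)^n$, say that $\pi$ has \emph{type} $(\rho,t)$ if $\pi(S)$ is conjugate to $\rho(S)$, $\pi(R)$ is conjugate to $\rho(R)$, and $\pi(T)$ has the eigenvalues $e^{2\pi i(\alpha_j-t_j)}$. Let $E(\beta)$ be the Higgs bundle of a maximal flag in $V_\beta$. By Appendix~\ref{sec-A2}, its representation $\pi_{E(\beta)}$ has type $(\rho,\beta)$.

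We also note that isomorphic stable graded Higgs bundles are isomorphic by a map that shifts the grading. Indeed, the homogeneous components of a morphism are morphisms, and a nonzero one is an isomorphism by stability.

\subsection{The quasimodular case}

\begin{Proposition}\label{prop-Q}
In case \textup{(Q)}, for every nonzero $\nu\in\cB$ there is $s>0$ such that $V_{s\nu}$ is obstructed.
\end{Proposition}

\begin{proof}
Let $\tau>0$ be small. By Dirichlet's approximation theorem, there is $s_0>1$ such that $s_0\nu$ is within $\tau^2$ of $\Z^n$. Put $s=s_0-\tau$. Then $s\nu\equiv t\pmod{\Z^n}$ for a vector $t\in\R^n$ within $\tau^2$ of $-\tau\nu$. For small $\tau$ we have
\[
\textstyle\sum_jt_j=0,\qquad t_1\le\dots\le t_n,\qquad 0<t_n-t_1<1 .
\]
Here we use that $t_i=t_j$ whenever $\nu_i=\nu_j$.

The Hodge filtration of $V$ is a flag with Higgs bundle $E'=\omega^r\oplus\omega^{r-2}\oplus\dots\oplus\omega^{-r}$. Its Higgs field identifies consecutive summands, so $E'$ is stable for the zero parabolic weights. Give the summands instead the weights $-t_n\le\dots\le-t_1$, in this order. The Higgs field still does not decrease valuations, and the degree is still $0$. For small $\tau$, the bundle $E'$ remains stable. So $\pi_{E'}$ is irreducible of type $(\rho,s\nu)$.

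By Lemma~\ref{lem-rigid}, $\pi_{E(s\nu)}\cong\pi_{E'}$. Hence $E(s\nu)$ is stable and isomorphic to $E'$. Its piece $E_0$ has the single parabolic weight $-t_n$. This differs modulo $1$ from $\alpha_1-s\nu_1\equiv-t_1$.
\end{proof}

\subsection{The modular case}

By Lemma~\ref{lem-rigid}, the $\alpha_j$ are now distinct modulo $1$.

\begin{Proposition}\label{prop-M}
In case \textup{(M)}, let $\nu\in\cB$ be nonzero. Suppose that $V^{(u)}_{s\nu}$ is not obstructed for any $s>0$ and any $u$ prime to $M$. Then $\rho$ is induced from a character of $\Gamma_0(2)$ or $\Gamma_0(3)$.
\end{Proposition}

\begin{proof}
Let $\TT$ be the closure of $\R\nu$ in $(\R/\Z)^n$. It is a torus, and each of the two half-lines in $\R\nu$ is dense in it.

\textbf{Step 1.} We show that there is a dense open set $\TT'\subset\TT$ such that, for $t\in\TT'$, the $\alpha_j-t_j$ are distinct modulo $1$ and an irreducible representation $\pi_t$ of type $(\rho,t)$ exists.

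The group $\Gamma/\{\pm I\}$ is the free product of the cyclic groups generated by $S$ and $R$. So any conjugates $S'$ of $\rho(S)$ and $R'$ of $\rho(R)$ define a representation. The irreducible pairs $(S',R')$ form a smooth variety. On it, $(S',R')\mapsto S'^{-1}R'$ is a submersion to the matrices of determinant $\det\rho(T)$, because the cokernel of the differential is dual to the commutant of the pair modulo scalars. The characteristic polynomial is a submersion at matrices with a cyclic vector. By Lemma~\ref{lem-rigid}, the characteristic polynomials that occur therefore form a Zariski open set among those with this determinant. This set contains that of $\rho(T)$. Hence both required properties hold wherever a certain trigonometric polynomial in $t$, nonzero at $t=0$, does not vanish.

\textbf{Step 2.} We show that for every $t\in\TT$ and every $u$ there is a unitary representation of type $(\rho^{(u)},t)$.

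The hypothesis is the same for all the $\rho^{(u)}$, so we may take $u=1$. Since $\mathrm U(n)$ is compact, it suffices to treat $t\in\TT'$ of the form $s\nu$ with $s>0$. Write $E=E(s\nu)=E_0\oplus\dots\oplus E_m$. By Lemma~\ref{lem-rigid}, $\pi_E\cong\pi_t$, so $E$ is stable. By hypothesis, $\alpha_1-t_1$ is a parabolic weight of $E_0$.

Choose $s'>0$ such that $t'=-s'\nu$ is close to $t$ in $\TT$. Let $\widetilde E$ be obtained from $E$ by moving each parabolic weight $\alpha_j-t_j$ to $\alpha_j-t'_j$, in a graded basis as in \eqref{eq-val}. The matrix entries of $\theta$ in this basis have integral orders, while the parabolic weights are distinct modulo $1$. So the inequalities which say that $\theta$ does not decrease valuations are strict, and they survive the change. Thus $\widetilde E$ is a filtered Higgs bundle of degree $0$. It is stable if $t'$ is close enough to $t$.

The representation of the dual $\widetilde E^*$ is irreducible of type $(\rho^{(-1)},s'\nu)$. By Lemma~\ref{lem-rigid}, the Higgs bundle $E'$ of a maximal flag in $V^{(-1)}_{s'\nu}$ is stable and isomorphic to $\widetilde E^*$. Duality reverses the grading, so $E'_0\cong\widetilde E_m^*$. By hypothesis, $-\alpha_1+t'_1$ is a parabolic weight of $E'_0$. Hence $\alpha_1-t_1$ is a parabolic weight of $E_m$.

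This weight occurs only once in $E$, so $m=0$. Then $\theta=0$, and $\pi_E$ is unitary.

\textbf{Step 3.} We show that $\pi_t$ has finite image for every torsion point $t\in\TT'$.

View $\pi_t$ as a local system on $\mathbb P^1$ minus three points. Its local monodromies have finite order. It is cohomologically rigid, by the equality in the proof of Lemma~\ref{lem-rigid}. An irreducible cohomologically rigid local system with finite determinant and quasi-unipotent local monodromies is definable over the ring of integers of a number field \cite[Theorem~1.1]{EG}.

Each Galois conjugate of $\pi_t$ is irreducible of type $(\rho^{(u)},ut)$ for some integer $u$ prime to $M$. By Step~2 and Lemma~\ref{lem-rigid}, it is unitarizable. So the matrix entries of $\pi_t$ are integers of a fixed number field whose conjugates are all bounded. There are only finitely many such integers.

\textbf{Step 4.} We identify $\rho$.

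By Jordan's theorem there is $J$ such that every finite subgroup of $\mathrm{GL}(n,\C)$ has a normal abelian subgroup of index dividing $J$. The $\nu_j$ are not all equal. So the torsion points $t\in\TT'$ for which $\pi_t(T)^J$ is not scalar are dense in $\TT$. Fix such a $t$.

The normal abelian subgroup of $\pi_t(\Gamma)$ contains $\pi_t(T)^J$, so it has $d\ge2$ common eigenspaces. The group $\Gamma$ permutes them transitively, and $d\mid n$. The element $T$ does not permute them transitively, since otherwise $\pi_t(T)^J$ would be scalar. Hence $\pi_t$ is induced from a subgroup of index $d\le5$ that contains $-I$ and has $h\ge2$ cusps.

The genus of this subgroup is $1+\frac d{12}-\frac{e_2}4-\frac{e_3}3-\frac h2\ge0$, where $e_2\equiv d\pmod2$ and $e_3\equiv d\pmod3$ count its elliptic points. This leaves $(d,e_2,e_3)=(3,1,0)$ and $(4,0,1)$. These are the actions of $\Gamma$ through $S_3$ and $A_4$, whose stabilizers are conjugate to $\Gamma_0(2)$ and $\Gamma_0(3)$. Therefore $n=d\in\{3,4\}$, and $\pi_t$ is induced from a unitary character of $\Gamma_0(n-1)$.

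Let $t\to0$ through such points. A subsequence of the characters converges. The limit induces a representation of type $(\rho,0)$, which is $\rho$ by Lemma~\ref{lem-rigid}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm-2} and Corollary \ref{cor-2}}

We first express the local exponents through the coordinates $\lambda_j$.

In case (M), $f$ is an eigenvector of $T$, and the eigenvalues of $\rho(T)$ are distinct. After ordering the coordinates we have $f=\lambda_1(\ff)$ for an invariant section $\ff$ of $V$ on $X^\circ$. The other coordinates are $\Q(\zeta_M)$-linear combinations of translates of $f$, so $\ff$ is defined over $\Q(\zeta_M)$. The exponents are $\kappa_j=\ord\lambda_j(\ff)$.

In case (Q), take $\ff$ from \eqref{eq-ff}. By \eqref{eq-nabla}, the MODE has solutions $y_j=\sum_{i\le j}c_{ij}z^{j-i}\lambda_i(\ff)$ with nonzero constants $c_{ij}$. Their leading terms in $q$ are linearly independent. So the exponents are $\kappa_j=\min_{i\le j}\ord\lambda_i(\ff)$, as in \cite[Section~6]{CLY} for $r=2$. They decrease with $j$.

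In both cases, therefore,
\begin{equation}\label{eq-exp}
\ord\lambda_j(\ff)\ge\kappa_j\qquad(1\le j\le n).
\end{equation}

Next, only finitely many $\rho$ occur in class (M) with $n\le5$. Indeed, $T$ is conjugate to $T^{u^2}$ in $G$ for every unit $u$. So if $\rho(T)$ has an eigenvalue of order $m$, then $(\Z/m\Z)^\times$ contains at most $n$ squares. This bounds the order of $\rho(T)$. By Wohlfahrt's theorem \cite{Woh}, that order is the level of $\ker\rho$.

\begin{proof}[Proof of Theorem \ref{thm-2}]
Put $H=\max|\kappa_i-\kappa_j|$. Suppose that there is a sequence of non-exceptional $f$ with
\begin{equation}\label{eq-contra}
H/(1+\ell+\log|a_0|)\to\infty .
\end{equation}
Passing to a subsequence, we may fix $V$ and its coordinates. By \eqref{eq-valence},
\[
\sum_j\Big(\kappa_j-\frac w{12}\Big)=\frac{n(n-1)}{12}-\frac\ell6=o(H).
\]
So we may also assume that $(\kappa_j-w/12)/H\to\nu_j$, where $\nu\in\cB$ is nonzero and $|\nu_j|\le1$.

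By Propositions~\ref{prop-Q} and~\ref{prop-M}, some $V^{(u)}_{s\nu}$ with $s>0$ is obstructed. Take $\varepsilon<s$ from Theorem~\ref{thm-crit} for this bundle. Let $p$ be a prime such that
\begin{equation}\label{eq-primes}
pu\equiv1\pmod M,\qquad |H/p-s|\le\varepsilon/2 .
\end{equation}
Then $(V^{(u)})^{(p)}=V$. For all late terms of the sequence, uniformly in such $p$, we have $p\ge p_0$ and
\[
\Big|\frac{\kappa_j-w/12}p-s\nu_j\Big|\le\varepsilon\qquad(1\le j\le n).
\]
Together with \eqref{eq-exp}, this gives \eqref{eq-hyp}. So every prime satisfying \eqref{eq-primes} divides $a_0$. By the prime number theorem for arithmetic progressions, $\log|a_0|$ is at least a positive constant times $H$. This contradicts \eqref{eq-contra}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-2}]
The bounds follow from \eqref{eq-main} and \eqref{eq-valence}. Now let $\ell=0$. The exponents are bounded and have bounded denominators, so they take finitely many values. Each $Q_j$ in \eqref{eq-mode} is holomorphic of weight $2j\le10$, so it is determined by its constant term. Thus the exponents determine the equation. Since they are distinct modulo $1$, the equation and $\kappa_1$ determine $f$.
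\end{proof}

\appendix

\section{Frobenius structures and harmonic bundles}\label{sec-A}

We record two known results in the form used above.

\subsection{Frobenius structures}\label{sec-A1}
Let $p\nmid M$. Let $\cO$ be an unramified extension of $\Z_p[\zeta_M]$, with Frobenius automorphism $\sigma$. Let $\phi$ be a $\sigma$-linear lift of the absolute Frobenius on an open subset of the $p$-adic completion of $X^\circ$, and let $y$ be a local coordinate there. There is a $\phi$-linear map $\Phi_\phi\colon V[1/p]\to V^{(p)}[1/p]$ that takes bases to bases and is natural with respect to $G$. It has the following properties.
\begin{itemize}
\item[(F1)] $\nabla\Phi_\phi(x)=\Phi_\phi(\nabla_yx)\,d\phi(y)$.
\item[(F2)] For another lift $\phi'$, we have $\Phi_{\phi'}(x)=\sum_{j\ge0}\frac{(\phi'(y)-\phi(y))^j}{j!}\,\Phi_\phi(\nabla_y^jx)$.
\item[(F3)] On the ordinary locus there is a canonical lift $\phi$. It commutes with $G$ and acts on expansions by $\sum e_mq^{m/N}\mapsto\sum\sigma(e_m)q^{pm/N}$. For this lift, $\lambda_j(\Phi_\phi x)=b_j\phi(\lambda_j(x))$, where $b_j=1$ in case (M) and $b_j=p^{1-j}$ in case (Q).
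\end{itemize}
In case (M), $\Phi_\phi$ applies $\phi$ to each coordinate, and (F2) is Taylor's formula. In case (Q), $\Phi_\phi$ is $p^{-r}$ times the $r$-th symmetric power of the crystalline Frobenius of $\mathcal H$. The canonical lift is the quotient by the canonical subgroup. For it, the crystalline Frobenius sends $\omega_\can$ to $p\omega_\can$ and fixes $\eta_\can$; see \cite[Appendix~2]{Katz}.

\subsection{Simpson's correspondence}\label{sec-A2}
The main theorem of \cite{Sim90} is an equivalence between polystable filtered Higgs bundles of degree $0$ and polystable filtered local systems of degree $0$ on a punctured complex curve. It is natural under automorphisms of the curve, so it applies to $G$-equivariant objects on $X^\circ$. Equivariant local systems on $X^\circ$ are representations of $\Gamma$. When $\theta$ is nilpotent, the filtration on the local system is trivial.

Hence a polystable filtered Higgs bundle $E$ of degree $0$ with nilpotent $\theta$ determines a semisimple representation $\pi_E$ of $\Gamma$, with the following properties.
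\begin{itemize}
\item[(S1)] $\pi_E$ determines $E$ up to isomorphism, and it is irreducible if and only if $E$ is stable.
\item[(S2)] The construction commutes with duals, and $\pi_E$ is unitary if $\theta=0$.
\item[(S3)] The eigenvalues of $\pi_E(T)$ are $e^{2\pi it_a}$, where the $t_a$ are the parabolic weights of $E$.
\item[(S4)] $E$ and the flat bundle of $\pi_E$ are isomorphic as equivariant $C^\infty$ bundles on $X^\circ$.
\end{itemize}
If $E$ is only semistable, $\pi_E$ denotes the representation attached to the sum of its Jordan--H\"older factors. It is again irreducible exactly when $E$ is stable.

By (S4), the conjugacy classes of $\pi_E(S)$ and $\pi_E(R)$ are determined by the action of the stabilizers on the fibres of $E$ over the elliptic points. These finite group actions do not change on passing to an associated graded bundle. So if $E$ comes from a flag in $V$, then $\pi_E(S)$ and $\pi_E(R)$ are conjugate to $\rho(S)$ and $\rho(R)$.

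\end{document}
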